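\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\re}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\cpr}{\operatorname{cpr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[The Maximum CP-Rank Problem]
{A Shifting Approach for the Maximum CP-Rank Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A symmetric $n\times n$ matrix is completely positive if it is a sum of
matrices $uu^\top$ with $u$ entrywise nonnegative. Its cp-rank is the least
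number of terms in such a sum. The maximum cp-rank problem is:
what is the largest cp-rank $p_n$ that occurs in order $n$?
The best earlier upper and lower bounds known to us differ by a term of
order $n^{3/2}$. This paper solves the problem for all large $n$.
We prove that $p_n\leq n(n-1)/2$ for every $n\geq 3$,
and that $p_n=n(n-1)/2$ for every sufficiently large $n$.
For the upper bound, we view a matrix as a truncated moment sequence and
shift it to the boundary of the moment cone in an optimal direction.
For the lower bound, we use a packing problem with a divisibility
obstruction to build a copositive matrix that has finitely many zero rays
and exposes a face of dimension $n(n-1)/2$.
\end{abstract}

\maketitle

\section{Introduction}

A real symmetric $n\times n$ matrix $X$ is {\it completely positive} if
\be \label{def:cp}
X = u_1u_1^\top+\cdots+u_ku_k^\top, \qquad
u_1,\ldots,u_k\in\re_+^n\setminus\{0\},
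\ee
for some $k\geq 0$. We call \eqref{def:cp} a {\it factorization} of $X$,
and the vectors $u_i$ its {\it factors}. The least possible $k$ is the
{\it cp-rank} of $X$, written $\cpr X$. Let $\CP_n$ be the cone of
completely positive matrices of order $n$, and let
\be \label{def:pn}
p_n := \max\{\cpr X:\, X\in\CP_n\}.
\ee
The {\it maximum cp-rank problem} is to determine $p_n$.

This is a question about truncated moments. Let
$\Delta=\{u\in\re_+^n: u_1+\cdots+u_n=1\}$. The moments of degree at most two
of a measure $\nu$ on $\Delta$ are encoded by the matrix
$X=\int uu^\top d\nu$, and the matrices obtained in this way form $\CP_n$.
The cp-rank of $X$ is the least number of atoms of a measure on $\Delta$
with these moments. So $p_n$ is the number of points of $\Delta$ that are needed,
in the worst case, to match the mean and covariance of a distribution on $\Delta$.

\subsection{Background}

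Completely positive matrices have been studied since the early 1960s \cite{HN63,MM}.
Carath\'eodory's theorem gives $p_n\leq\binom{n+1}{2}$.
Hannah and Laffey \cite{HL} and Barioli and Berman \cite{BB} bounded the cp-rank
in terms of the rank; the latter bound gives $p_n\leq\binom{n+1}{2}-1$ for $n\geq 2$.
It is known that $p_n=n$ for $n\leq 4$ (cf. \cite{MM}).
Shaked-Monderer, Bomze, Jarre and Schachinger \cite{SBJS} showed that the
maximum in \eqref{def:pn} is attained on the boundary of $\CP_n$, and that $p_5=6$.
To our knowledge, no further value of $p_n$ has been determined,
and the best general upper bound is the following one.

\begin{theorem}[\cite{SBBJS}] \label{thm:oldup}
For $n\geq 5$, it holds that $p_n\leq\binom{n+1}{2}-4$. Moreover, $p_6\leq 15$.
\end{theorem}

Drew, Johnson and Loewy \cite{DJL} conjectured that $p_n=\lfloor n^2/4\rfloor$
for $n\geq 4$. Bomze, Schachinger and Ullrich disproved this for every $n\geq 7$
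\cite{BSU14,BSU15}, and they found the leading term of $p_n$.

\begin{theorem}[\cite{BSU15}] \label{thm:oldlow}
As $n\to\infty$, it holds that $p_n\geq \frac12 n^2-\sqrt{2}\,n^{3/2}-O(n)$.
\end{theorem}

The problem of finding $p_n$ is on the list of open problems of
Berman, D\"ur and Shaked-Monderer \cite{BDS}. The book \cite{SB} gives a full account.

Our method comes from the work of Helton and Nie \cite{HN} on a different question:
whether a truncated moment sequence $y$ has a representing measure on a given compact set.
They subtract from $y$ the largest possible multiple of a fixed interior
moment sequence $\xi$. The shifted sequence $y-\lambda\xi$ lies on the boundary of
the moment cone. Duality then provides a nonnegative polynomial, the certificate,
whose zero set carries every measure representing $y-\lambda\xi$.
They also use generic objective functions to single out finitely atomic measures.
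The least number of atoms is not studied in \cite{HN}.
Nie \cite{Nie14} later used generic objectives to compute
completely positive factorizations.

Theorems~\ref{thm:oldup} and \ref{thm:oldlow} leave three questions:
i) Does $\binom{n+1}{2}-p_n$ tend to infinity? \
ii) Does $p_n$ really have a term of order $n^{3/2}$? \
iii) Is there an exact formula for $p_n$?

\subsection{Contributions}

We answer the first two questions, and the third one for all large $n$.
\begin{enumerate}

\item For every $n\geq 3$, we prove that
\[
p_n\leq\binom{n}{2}.
\]
See Theorem~\ref{thm:upper}. The proof uses the shift of Helton and Nie,
except that the direction of the shift is optimized too.
The optimality conditions force the certificate to involve all the variables,
or all but one, and each such variable saves one factor.
\begin{enumerate}
\item A first shift translates the representing measure. It costs no factor.
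See Proposition~\ref{pro:translate}.

\item If the first shift creates a zero entry, a second one removes a single atom,
chosen by a generic objective. See Proposition~\ref{pro:zero}.
\end{enumerate}

\item For every $n\geq n_0:=10^{200}$, we prove that
\[
p_n=\binom{n}{2},
\]
and that this cp-rank occurs on an open set of matrices.
See Theorem~\ref{thm:exact}. The proof constructs a certificate whose zero set
consists of finitely many rays and spans as much as the argument for (1) allows.

\end{enumerate}
We have not tried to make $n_0$ small. Some threshold is needed, since $p_4=4$ and
$p_5=6$. The values of $p_n$ for $6\leq n<n_0$ are not determined here.

Section~\ref{sec:pre} collects the tools. Item (1) is proved in
Section~\ref{sec:upper} and item (2) in Section~\ref{sec:lower}.
Three combinatorial lemmas for Section~\ref{sec:lower} are in the Appendix.

\section{Preliminaries}
\label{sec:pre}

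\subsection{Notation}

We write $\one$ for the vector of all ones, $e_i$ for the $i$-th unit vector,
$I$ for the identity matrix, and $J=\one\one^\top$.
Inequalities between vectors are entrywise.
The space $\mc{S}^n$ of symmetric $n\times n$ matrices has the inner product
$A\bullet X=\operatorname{Trace}(AX)$. Its dimension is
\[
N:=\binom{n+1}{2}, \qquad \mbox{so that} \qquad N-n=\binom{n}{2}.
\]
The relation $X\succ 0$ (resp., $X\succeq 0$) means that $X$ is positive definite
(resp., semidefinite). For $Z\subseteq\re^n$, let
\[
\mc{L}(Z):=\operatorname{span}\{uu^\top:\, u\in Z\}\subseteq\mc{S}^n.
\]
A matrix $A\in\mc{S}^n$ is {\it nonnegative on} a set $K$ if $u^\top Au\geq 0$
for all $u\in K$. Its zero set in $K$ is
\[
\mc{Z}_K(A):=\{u\in K:\, u^\top Au=0\}.
\]
For $K=\re_+^n$, such a matrix is called {\it copositive}, and we write $\mc{Z}(A)$.
The cone $\CP_n$ is closed and convex. Its interior is nonempty and consists of
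positive definite matrices, and its dual is the cone of copositive matrices
(cf. \cite{SB}).

\subsection{Factorizations and zero sets}

The first lemma is classical. Item (iii) is the connectedness argument
behind Fenchel's sharpening of Carath\'eodory's theorem (cf. \cite{HR}).

\begin{lem} \label{lm:cara}
\begin{itemize}
\item[(i)] For each $k$, the set $\{X\in\CP_n:\cpr X\leq k\}$ is closed.

\item[(ii)] Let $Y=\sum_{i=1}^k\lambda_iu_iu_i^\top$ with $\lambda_i\geq 0$,
$u_i\in\re_+^n$ and $k=\cpr Y$. Then all $\lambda_i$ are positive, and
the matrices $u_iu_i^\top$ are linearly independent.

\item[(iii)] In (ii), suppose all $u_i$ lie in a set $Z\subseteq\re_+^n$ with
$\dim\mc{L}(Z)=k$. Then no two of the $u_i$ are joined by a path in $Z\setminus\{0\}$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Every factor $u$ of $X$ satisfies $\|u\|_2^2\leq\operatorname{Trace}(X)$,
so the claim follows by compactness.

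(ii) A zero coefficient would give a shorter factorization. So would a linear
relation, because adding a suitable multiple of it to $(\lambda_i)$ keeps the
coefficients nonnegative and makes one of them vanish.

(iii) Suppose $\gamma:[0,1]\to Z\setminus\{0\}$ is a path from $u_1$ to $u_2$.
Let $\Theta$ be the set of all $t$ for which $Y$ is a nonnegative combination of
\be \label{eq:moving}
\gamma(t)\gamma(t)^\top,\ u_2u_2^\top,\ \ldots,\ u_ku_k^\top.
\ee
It contains $0$, and it is closed because the coefficients are bounded.
For $t\in\Theta$, item (ii) shows that \eqref{eq:moving} is a basis of $\mc{L}(Z)$
in which $Y$ has positive coordinates. Both properties persist for nearby $t$,
so $\Theta$ is open in $[0,1]$. Hence $1\in\Theta$. But for $t=1$ the first two
matrices in \eqref{eq:moving} coincide, which contradicts (ii).
\end{proof}

We will work on the orthant and on its subset
\[
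K_0:=\{u\in\re_+^n:\, u_1u_2=0\}.
\]
If $Y\in\CP_n$ and $Y_{12}=0$, then every factorization of $Y$ has its factors in $K_0$.
For the orthant, item (ii) of the next lemma is an observation from \cite{SBBJS}.

\begin{lem} \label{lm:zeros}
Let $K$ be $\re_+^n$ or $K_0$, let $A$ be nonnegative on $K$, and put $Z=\mc{Z}_K(A)$.
\begin{itemize}
\item[(i)] Let $Y\in\CP_n$, with $Y_{12}=0$ in the case $K=K_0$. If $A\bullet Y=0$,
then every factorization of $Y$ has its factors in $Z$, and $\cpr Y\leq\dim\mc{L}(Z)$.

\item[(ii)] For every diagonal matrix $D$, the matrix $DA+AD$ is orthogonal to $\mc{L}(Z)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The number $A\bullet Y$ is the sum of the nonnegative numbers $u^\top Au$
over the factors $u$, so all of them vanish. Now apply Lemma~\ref{lm:cara}(ii).

(ii) Let $u\in Z$. The vector $u(t)=\exp(tD)u$ lies in $K$ for all real $t$.
So $u(t)^\top Au(t)$ is minimal at $t=0$, where its derivative is $u^\top(DA+AD)u$.
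\end{proof}

\subsection{Certificates for nonlinear shifts}

Our shifts depend nonlinearly on their parameters. The role of conic duality
is then taken by the standard Fritz John condition, which we prove for completeness.

\begin{lem} \label{lm:FJ}
Let $\mc{S}$ be a subspace of $\mc{S}^n$, and $\mc{C}\subseteq\mc{S}$ be a closed
convex cone with nonempty interior in $\mc{S}$. Let $\Omega\subseteq\re^m$ be open,
and let $\varphi:\Omega\to\re$ and $\Phi:\Omega\to\mc{S}$ be differentiable.
Suppose $v\in\Omega$ maximizes $\varphi$ subject to $\Phi(v)\in\mc{C}$.
Then there exist $\tau\geq 0$ and $A\in\mc{S}$, not both zero, such that
$A\bullet Y\geq 0$ for all $Y\in\mc{C}$ and
\[
A\bullet\Phi(v)=0, \qquad
\tau\,\partial_i\varphi(v)+A\bullet\partial_i\Phi(v)=0 \quad (1\leq i\leq m).
\]
\end{lem}
\begin{proof}
No $h\in\re^m$ satisfies both $\varphi'(v)h>0$ and $\Phi(v)+\Phi'(v)h\in\inte\mc{C}$.
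Indeed, for such an $h$ and small $t>0$, the matrix
\[
\Phi(v+th)=(1-t)\Phi(v)+t\big(\Phi(v)+\Phi'(v)h+o(1)\big)
\]
would lie in $\mc{C}$, while $\varphi(v+th)>\varphi(v)$.
So the affine set of all pairs $(\varphi'(v)h,\,\Phi(v)+\Phi'(v)h)$ can be separated
from the open convex cone $(0,\infty)\times\inte\mc{C}$. This gives a nonzero pair
$(\tau,A)$ that is nonnegative on $[0,\infty)\times\mc{C}$ and satisfies
\[
\tau\varphi'(v)h+A\bullet\big(\Phi(v)+\Phi'(v)h\big)\leq 0 \qquad \forall\, h\in\re^m.
\]
The part that is linear in $h$ must vanish. Then $A\bullet\Phi(v)\leq 0$,
and equality holds because $\Phi(v)\in\mc{C}$.
\end{proof}

\section{Finding Short Factorizations}
\label{sec:upper}

This section proves the upper bound. We assume $n\geq 3$ throughout.

\subsection{Shifting by translations}

Let $X\in\inte\CP_n$ be scaled so that $\one^\top X\one=1$. It is the second moment
matrix of a probability measure on $\Delta$ with mean $a:=X\one$.
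Translating this measure by $-v$ changes $X$ into
\be \label{def:Phi}
\Phi(v):=(I-v\one^\top)X(I-v\one^\top)^\top=X-aa^\top+(a-v)(a-v)^\top.
\ee
We translate as far as possible, in the sense of the problem
\be \label{opt:translate}
\left\{
\begin{array}{rl}
\underset{v\in\re^n}{\max} & v_1v_2\cdots v_n \\
s.t. & v\geq 0,\ \ \one^\top v\leq 1,\ \ \Phi(v)\in\CP_n.
\end{array}\right.
\ee
The idea of reaching the boundary of $\CP_n$ without lowering the cp-rank is from
\cite{SBJS}. What the optimization adds is item (ii) below.

\begin{pro} \label{pro:translate}
The problem \eqref{opt:translate} has a maximizer $v$. For $Y:=\Phi(v)$ we have:
\begin{itemize}
\item[(i)] $Y\succ 0$, and $X=PYP^\top$ for a matrix $P$ with positive entries.
In particular, $\cpr X\leq\cpr Y$.

\item[(ii)] There is a copositive matrix $A$ without zero rows such that $A\bullet Y=0$.
\end{itemize}
\end{pro}
\begin{proof}
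The feasible set is compact, and it contains all small $v>0$ because $X$ is
an interior point. So a maximizer $v$ exists, and $v>0$.
Suppose $\one^\top v=1$. Then $\one^\top Y\one=0$, so the nonnegative matrix $Y$ is zero.
This is impossible, since $X\succ 0$ and $I-v\one^\top\neq 0$.
Thus $v$ lies in the open set $\Omega=\{v>0:\one^\top v<1\}$.

(i) The matrix $I-v\one^\top$ has the inverse $P=I+v\one^\top/(1-\one^\top v)$,
whose entries are positive. Multiplying the factors of $Y$ by $P$ gives
a factorization of $X$.

(ii) Let $z=a-v$. We have $Y\one=(1-\one^\top v)z$, and $Y$ is nonnegative with
positive diagonal. So $z>0$. Apply Lemma~\ref{lm:FJ} with $\mc{C}=\CP_n$ and
$\varphi(v)=\sum_i\log v_i$. Since $\partial_i\Phi(v)=-(e_iz^\top+ze_i^\top)$,
we get $\tau\geq 0$ and a copositive $A$, not both zero, with
\[
A\bullet Y=0, \qquad 2(Az)_i=\tau/v_i \quad (1\leq i\leq n).
\]
Suppose $\tau=0$, so that $Az=0$. For $w\in\re^n$ and small $t>0$, we have
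$z+tw\geq 0$, and hence $0\leq(z+tw)^\top A(z+tw)=t^2w^\top Aw$. Thus $A\succeq 0$.
From $Y\succ 0$ and $A\bullet Y=0$ we get $A=0$, a contradiction.
Therefore $\tau>0$ and $Az>0$, so no row of $A$ is zero.
\end{proof}

\begin{exm} \label{ex:n=3}
Let $n=3$ and $X=(I+J)/12$. Then $a=\one/3$, and $\Phi(v)=I/12-J/36+zz^\top$
with $z=a-v$. Feasibility requires $z_iz_j\geq 1/36$ for $i\neq j$ and
$\one^\top z\geq 0$. By the inequality of arithmetic and geometric means,
$\one^\top v\leq 1/2$, and the maximizer of \eqref{opt:translate} is $v=\one/6$.
We get $Y=I/12$, $P=I+J/3$, and the certificate $A=J-I$.
The resulting factorization is $I+J=PP^\top$, with three factors.
\qed
\end{exm}

\subsection{Matrices with a zero entry}

As Example~\ref{ex:n=3} shows, the shifted matrix may have zero entries.
The certificate can then be weak. For the form $x_1x_2+x_3x_4+\cdots$,
for instance, Lemma~\ref{lm:zeros}(ii) gives only $n/2$ independent equations.
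We treat this case by a second shift, which subtracts a matrix $vv^\top$.
The weights in its objective are generic, in the sense that no
nontrivial signed sum of them is zero.

\begin{pro} \label{pro:zero}
If $X\in\CP_n$ has a zero off-diagonal entry, then $\cpr X\leq N-n$.
\end{pro}
\begin{proof}
We may assume $X_{12}=0$. Let
\[
\mc{S}_0=\{Y\in\mc{S}^n:\,Y_{12}=0\}, \qquad \mc{C}_0=\CP_n\cap\mc{S}_0.
\]
The cone $\mc{C}_0$ spans $\mc{S}_0$, which has dimension $N-1$.
By Lemma~\ref{lm:cara}(i), we may assume that $X$ is in the interior of $\mc{C}_0$
relative to $\mc{S}_0$. Consider the problem
\be \label{opt:atom}
\left\{
\begin{array}{rl}
\underset{v\in\re^n}{\max} & \sum_{i=2}^n 2^i\log v_i \\
s.t. & v_1=0,\ \ v_2,\ldots,v_n>0,\ \ X-vv^\top\in\mc{C}_0.
\end{array}\right.
\ee
It is feasible, since $vv^\top\in\mc{S}_0$ when $v_1=0$.
Feasible points satisfy $v_i^2\leq X_{ii}$, and the objective tends to $-\infty$ as
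one of $v_2,\ldots,v_n$ tends to zero. So there is a maximizer $v$.
Let $Y=X-vv^\top$. It suffices to show that
\be \label{eq:goal}
\cpr Y\leq N-n-1.
\ee

By Lemma~\ref{lm:FJ}, there are $\tau\geq 0$ and $A\in\mc{S}_0$, not both zero,
such that $A$ is nonnegative on $K_0$ and
\be \label{eq:kkt}
A\bullet Y=0, \qquad 2v_i(Av)_i=\tau\,2^i \quad (2\leq i\leq n).
\ee
If $\tau=0$, then $v^\top Av=0$ and $A\bullet X=0$. As $X$ is an interior point of
$\mc{C}_0$, this would force $A=0$. So $\tau>0$. Put
\[
Z=\mc{Z}_{K_0}(A), \qquad
\mc{A}=\{DA+AD:\, D\mbox{ is diagonal}\}.
\]
By Lemma~\ref{lm:zeros}(ii), $\mc{A}$ and $\mc{L}(Z)$ are orthogonal subspaces of $\mc{S}_0$.

We claim that, for $D=\diag(d_1,\ldots,d_n)$,
\be \label{eq:kernel}
DA+AD=0 \quad\Longrightarrow\quad d_2=\cdots=d_n=0.
\ee
The hypothesis says that $d_i+d_j=0$ whenever $A_{ij}\neq 0$.
It remains true if each $d_i$ is replaced by its sign, so we may assume
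$d_i\in\{0,1,-1\}$. By \eqref{eq:kkt} and $v_1=0$,
\[
0=v^\top(DA+AD)v=\tau\sum_{i=2}^n 2^id_i.
\]
A nontrivial signed sum of distinct powers of two is nonzero, which proves
\eqref{eq:kernel}. Hence $\dim\mc{A}\geq n-1$, and Lemma~\ref{lm:zeros}(i) gives
\be \label{eq:chain}
\cpr Y\leq\dim\mc{L}(Z)\leq N-1-\dim\mc{A}\leq N-n.
\ee

Suppose \eqref{eq:goal} fails. Then equality holds throughout \eqref{eq:chain}.
So $\mc{A}$ is the whole orthogonal complement of $\mc{L}(Z)$ in $\mc{S}_0$,
and $\dim\mc{A}=n-1$. By \eqref{eq:kernel}, the latter means that $DA+AD=0$ for
$D=e_1e_1^\top$. Thus the first row of $A$ is zero, and so is the first row of
every matrix in $\mc{A}$.

Fix a shortest factorization of $Y$. The matrices $uu^\top$ of its factors form
a basis of $\mc{L}(Z)$. If a factor $u$ has a positive first coordinate, then
its second coordinate is zero. Since $Ae_1=0$, the segment from $u$ to $e_1$
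then lies in $Z\setminus\{0\}$. By Lemma~\ref{lm:cara}(iii), at most one factor has
a positive first coordinate. So there is $(s,t)\neq(0,0)$ such that the quadratic form
\[
x_1(sx_1+tx_3)
\]
vanishes at all the factors. Its matrix belongs to $\mc{S}_0$ and is orthogonal to
$\mc{L}(Z)$, so it belongs to $\mc{A}$. But its first row is not zero.
This contradiction proves \eqref{eq:goal}.
\end{proof}

\subsection{The general case}

\begin{theorem} \label{thm:upper}
Let $n\geq 3$. Then every $X\in\CP_n$ satisfies $\cpr X\leq\binom{n}{2}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lm:cara}(i) and scaling, we may assume $X\in\inte\CP_n$ and
$\one^\top X\one=1$. Let $Y$ and $A$ be as in Proposition~\ref{pro:translate}.
It is enough to show that $\cpr Y\leq N-n$. By Proposition~\ref{pro:zero},
we may assume that all entries of $Y$ are positive.

By Lemma~\ref{lm:zeros}, $Y$ lies in $\mc{L}(\mc{Z}(A))$ and is orthogonal to
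every $DA+AD$. For $D=e_ie_i^\top$, this reads
\be \label{eq:row}
\sum_{j=1}^n A_{ij}Y_{ij}=0.
\ee
Suppose $A_{ii}=0$ for some $i$. Copositivity at $te_i+e_j$, with $t\to\infty$, gives
$A_{ij}\geq 0$ for all $j$. By \eqref{eq:row}, the $i$-th row of $A$ is then zero,
which is excluded. So $A$ has a positive diagonal, and the map $D\mapsto DA+AD$
is injective. Lemma~\ref{lm:zeros} now gives
$\cpr Y\leq\dim\mc{L}(\mc{Z}(A))\leq N-n$.
\end{proof}

\noindent {\it Remarks:}
a) Theorem~\ref{thm:upper} improves Theorem~\ref{thm:oldup} for every $n\geq 7$.
b) The matrix $P$ in Proposition~\ref{pro:translate} has positive entries.
So each $X\in\inte\CP_n$ has a factorization with at most $\binom{n}{2}$ factors,
all of which are entrywise positive.

\section{Constructing Matrices With Maximum CP-Rank}
\label{sec:lower}

This section shows that Theorem~\ref{thm:upper} is sharp for large $n$.
We use the following principle, which underlies \cite{BSU14,BSU15}
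and also the lower bounds for moment problems in \cite{dDK}.

\begin{pro} \label{pro:finite}
Let $A\in\mc{S}^n$ be copositive, and suppose $\mc{Z}(A)$ is a finite union of rays.
Then $p_n\geq\dim\mc{L}(\mc{Z}(A))$.
\end{pro}
\begin{proof}
Let $u_1,\ldots,u_m$ generate the rays, and let $k=\dim\mc{L}(\mc{Z}(A))$.
The convex cone generated by the matrices $u_iu_i^\top$ has dimension $k$.
So it contains a matrix $X$ outside the finitely many subspaces spanned by fewer than
$k$ of them. Since $A\bullet X=0$, every factor of $X$ is a multiple of some $u_i$,
by Lemma~\ref{lm:zeros}(i). Hence $\cpr X\geq k$.
\end{proof}

\begin{exm} \label{ex:MS}
Let $G$ be a graph on $n$ vertices, with adjacency matrix $A_G$ and stability number $k$.
By the theorem of Motzkin and Straus \cite{MS}, $k(I+A_G)-J$ is copositive.
So $A=k(I+2A_G)-J$ is copositive, and its zeros are the nonnegative multiples of the incidence
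vectors of maximum stable sets. If $G$ consists of $k$ disjoint cliques of size $s$, then
\[
\dim\mc{L}(\mc{Z}(A))=1+k(s-1)+\binom{k}{2}(s-1)^2.
\]
This is $n^2/4$ for $k=2$. It is $\frac12n^2-\sqrt2\,n^{3/2}+O(n)$ for $s=2k$,
as in Theorem~\ref{thm:oldlow}.
\qed
\end{exm}

Dimensions are lost in Example~\ref{ex:MS} for two reasons.
First, the zeros satisfy linear equations. Second, no zero is positive at both ends
of an edge. We avoid the first loss by using a packing problem whose only obstruction
is a global congruence, like parity for matchings in a complete graph of odd order.
We avoid the second by lowering the penalty on each conflicting pair until
that pair occurs in an optimal solution.

\subsection{Tile systems}

Let $V$ be a finite set of points, and $\mc{T}$ be a family of subsets of $V$,
called {\it tiles}. Two distinct tiles {\it cross} if they intersect.
A {\it packing} of $W\subseteq V$ is a set of pairwise disjoint tiles contained in $W$.
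It is a {\it tiling} of $W$ if it covers $W$. We call $(V,\mc{T})$ a
{\it tile system} if the following hold:
\begin{itemize}
\item[(T1)] Each tile has $6000$ or $6020$ points, and two distinct tiles
share at most $4$ points.

\item[(T2)] The set $V$ is the disjoint union of $5\cdot 10^8$ nonempty sets,
called {\it blocks}, and of $19$ further points.

\item[(T3)] For each block $B$ and each $R\subseteq V\setminus B$ with
$|R|\in\{0,20\}$, the set $B\cup R$ has a tiling.
\end{itemize}
The numerical values are only convenient choices. Condition (T3) is an absorbing
property in the sense of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.
By Lemma~\ref{lm:exist}, a tile system with exactly $n$ tiles exists for every
$n\geq 10^{200}$. We fix one, and index the coordinates of $\re^n$ by its tiles.

The sizes of tiles, and hence of blocks, are multiples of $20$. In particular,
\be \label{eq:cong}
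|V|\equiv 19 \pmod{20}.
\ee
A packing of $W$ is {\it tight} if it leaves fewer than $20$ points of $W$ uncovered.
The number of these points is then the residue of $|W|$ modulo $20$.
Let $\chi_P\in\{0,1\}^n$ be the incidence vector of a packing $P$, and put
\[
b:=(|T|)_{T\in\mc{T}}\in\re^n, \qquad \alpha:=|V|-19.
\]
By Lemma~\ref{lm:pack}, $V$ has tight packings. They satisfy $b^\top\chi_P=\alpha$.

\subsection{A certificate with finitely many zeros}

We first choose a penalty for each crossing pair $\{S,T\}$.
Let $j=|S\cap T|\in\{1,2,3,4\}$, and consider
\be \label{def:g}
g_{ST}(s,t):=(|S|-j)(1-s)^2+(|T|-j)(1-t)^2+j(1-s-t)^2+2\mu st.
\ee

\begin{lem} \label{lm:mu}
There exists $\mu=\mu_{ST}\in[6,20]$ such that the minimum of $g_{ST}$ on $\re_+^2$
equals $20-j$. The minimizer is unique, and both of its coordinates are positive.
\end{lem}
\begin{proof}
Let $\mu\in[6,20]$. The quadratic part of $g_{ST}$ has diagonal entries $|S|,|T|$ and
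off-diagonal entry $j+\mu\leq 24$. So it is positive definite, and $g_{ST}$ has
a unique minimizer $(s,t)$ on $\re_+^2$. Since $g_{ST}(1,1)=j+2\mu\leq 44$, both
$(1-s)^2$ and $(1-t)^2$ are at most $44/5996<0.01$. Thus $(s,t)\in[0.9,1.1]^2$,
and the minimum depends continuously on $\mu$. For $\mu=6$, it is at most
$j+12\leq 20-j$. For $\mu=20$, it is at least $40\cdot 0.81>20-j$.
The intermediate value theorem completes the proof.
\end{proof}

For $x\in\re^n$ and $w\in V$, let $d_w(x)=\sum_{T\ni w}x_T$. Define
\be \label{def:E}
E(x):=\sum_{w\in V}\big(1-d_w(x)\big)^2
+2\sum_{\{S,T\}\ \mathrm{crossing}}\mu_{ST}\,x_Sx_T.
\ee
Then $E(x)=|V|-2b^\top x+x^\top Qx$ for a matrix $Q\in\mc{S}^n$. Our certificate is
\be \label{def:A}
A:=\alpha Q-bb^\top.
\ee
Let $\mc{M}\subseteq\re_+^n$ be the finite set that consists of the following vectors:
\begin{itemize}
\item[(a)] the vectors $\chi_P$, where $P$ is a tight packing of $V$;

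\item[(b)] the vectors $se_S+te_T+\chi_P$, where $S$ and $T$ cross, $(s,t)$ is the
minimizer of $g_{ST}$, and $P$ is a tight packing of $V\setminus(S\cup T)$.
\end{itemize}
By Lemma~\ref{lm:pack}, every crossing pair occurs in a vector of type (b).

\begin{theorem} \label{thm:zeros}
The minimum of $E$ on $\re_+^n$ is $19$, and the set of minimizers is $\mc{M}$.
The matrix $A$ is copositive, and $\mc{Z}(A)$ is the union of the rays through $\mc{M}$.
\end{theorem}
\begin{proof}
We first evaluate $E$ at vectors $x\geq 0$ whose support contains at most one
crossing pair. Let $h$ be the number of points that lie in no tile of the support.
If the support is a packing $P$, then $h\equiv 19 \pmod{20}$ by \eqref{eq:cong}, and
\[
E(x)=h+\sum_{U\in P}|U|(1-x_U)^2\geq 19.
\]
Equality holds exactly when $x$ is of type (a). Now let the support consist of a
crossing pair $\{S,T\}$ with $|S\cap T|=j$ and a packing $P$ of $V\setminus(S\cup T)$.
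Then $h\equiv j-1 \pmod{20}$, and
\[
E(x)=h+g_{ST}(x_S,x_T)+\sum_{U\in P}|U|(1-x_U)^2\geq(j-1)+(20-j)=19.
\]
Equality holds exactly when $x$ is of type (b).

The function $E$ is coercive on $\re_+^n$, so it has minimizers.
Let $x$ be one of them; then $E(x)\leq 19$. To prove the first statement,
it remains to show that the support of $x$ contains at most one crossing pair.
Let $x_T>0$, and put
\[
\delta:=\sum_{w\in T}\big(1-d_w(x)\big), \qquad
\sigma:=\sum_{S\ \mathrm{crossing}\ T}x_S.
\]
The Cauchy--Schwarz inequality gives $\delta\leq\sqrt{19|T|}$.
The condition $\partial E/\partial x_T=0$ gives
\[
\delta=\sum_{S\ \mathrm{crossing}\ T}\mu_{ST}\,x_S\geq 6\sigma.
\]
By (T1), we also have $\delta\geq|T|(1-x_T)-4\sigma$. Therefore
\[
1-x_T\leq\frac{5\delta}{3|T|}\leq\frac53\sqrt{\frac{19}{6000}}<0.1.
\]
So every nonzero coordinate of $x$ exceeds $0.9$. Two crossing pairs in the support
would contribute at least $2\cdot 12\cdot 0.81>19$ to \eqref{def:E},
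which is impossible. This proves the first statement.

Every ray in $\re_+^n$ meets the hyperplane $b^\top x=\alpha$. On this hyperplane,
\[
x^\top Ax=\alpha\,(x^\top Qx-\alpha)=\alpha\,\big(E(x)-19\big).
\]
So $A$ is copositive, and each ray of $\mc{Z}(A)$ passes through $\mc{M}$.
Conversely, let $x\in\mc{M}$. The function $t\mapsto E(tx)$ is minimal at $t=1$,
so $x^\top Qx=b^\top x$. Then $19=E(x)=|V|-b^\top x$.
Hence $x$ lies on the hyperplane, and $x^\top Ax=0$.
\end{proof}

\subsection{The span of the zeros}

\begin{theorem} \label{thm:span}
It holds that $\dim\mc{L}(\mc{M})\geq\binom{n}{2}$.
\end{theorem}
\begin{proof}
Let $H\in\mc{S}^n$ have zero diagonal and satisfy $x^\top Hx=0$ for all $x\in\mc{M}$.
The matrices with zero diagonal form a space of dimension $\binom{n}{2}$,
so it suffices to show that $H=0$. Write $h_{ST}=H_{ST}/(|S||T|)$.

First, we show that
\be \label{eq:four}
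h_{ST}-h_{S'T}-h_{ST'}+h_{S'T'}=0
\quad\mbox{ whenever }\quad (S\cup S')\cap(T\cup T')=\emptyset.
\ee
Take the union of half of the blocks, add $S\cup S'$, and remove $T\cup T'$.
Then remove at most $19$ more points, none of them in $S\cup S'$, to get a set $W$ with
$|W|\equiv 1\pmod{20}$. Its complement $W'=V\setminus W$ contains $T\cup T'$, and
$|W'|\equiv 18\pmod{20}$. Each of $W$ and $W'$ differs from a union of
$2.5\cdot 10^8$ blocks in at most $4\cdot 6020+38$ points.
So Lemma~\ref{lm:linear} applies to both sets.

If $P$ and $P'$ are tight packings of $W$ and $W'$, then $P\cup P'$ is
a tight packing of $V$. Hence
\[
\chi_P^\top H\chi_P+2\chi_P^\top H\chi_{P'}+\chi_{P'}^\top H\chi_{P'}=0.
\]
Taking differences in $P$ and then in $P'$, we get
\[
(\chi_{P_1}-\chi_{P_2})^\top H(\chi_{P_1'}-\chi_{P_2'})=0
\]
for all tight packings $P_1,P_2$ of $W$ and $P_1',P_2'$ of $W'$.
By Lemma~\ref{lm:linear}, the span of the vectors on the left contains
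$e_S/|S|-e_{S'}/|S'|$, and the span of those on the right contains
$e_T/|T|-e_{T'}/|T'|$. This proves \eqref{eq:four}.

Second, we find numbers $a_T$ such that
\be \label{eq:additive}
h_{ST}=a_S+a_T \quad\mbox{ whenever }\quad S\cap T=\emptyset.
\ee
Every block contains a tile. So, for any six tiles, there is a tile disjoint from all of them.
Given $T$, choose tiles $U,U'$ such that $T,U,U'$ are pairwise disjoint, and put
\[
a_T:=\tfrac12\,(h_{TU}+h_{TU'}-h_{UU'}).
\]
By \eqref{eq:four}, this value does not change if $U$ is replaced by another tile
disjoint from $T\cup U'$, and likewise for $U'$. Given two choices of $(U,U')$,
take a third one that is disjoint from both. It can be reached from either of them by
two such replacements. So $a_T$ is well defined. If $S$ and $T$ are disjoint,
choose $U$ disjoint from both, and compute $a_S$ from $(T,U)$ and $a_T$ from $(S,U)$.
The sum of the two values is $h_{ST}$, as required.

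Third, let $P$ be a tight packing of $V$. As $H$ has zero diagonal,
\eqref{eq:additive} gives
\[
0=\chi_P^\top H\chi_P=2\sum_{T\in P}a_T\,|T|\,(\alpha-|T|).
\]
By Lemma~\ref{lm:linear} with $W=V$, the differences of the vectors $\chi_P$ span the
hyperplane $b^\top x=0$. Since $b^\top\chi_P=\alpha\neq 0$, the vectors $\chi_P$ span $\re^n$.
So $a_T|T|(\alpha-|T|)=0$ for every $T$. As $\alpha>|T|$, all $a_T$ vanish.
Thus $H_{ST}=0$ for disjoint $S,T$.

Finally, let $S$ and $T$ cross, and take a vector $x=se_S+te_T+\chi_P$ of type (b).
All other pairs in its support are disjoint, so $0=x^\top Hx=2stH_{ST}$.
Since $s,t>0$, we get $H_{ST}=0$. Hence $H=0$.
\end{proof}

We can now prove the main result.

\begin{theorem} \label{thm:exact}
Let $n\geq 10^{200}$. Then $p_n=\binom{n}{2}$. Moreover, the matrices of
cp-rank $\binom{n}{2}$ contain a nonempty open subset of $\mc{S}^n$.
\end{theorem}
\begin{proof}
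Take a tile system with $n$ tiles from Lemma~\ref{lm:exist}, and define $A$ by \eqref{def:A}.
Theorems~\ref{thm:zeros} and \ref{thm:span} and Proposition~\ref{pro:finite} give
$p_n\geq\binom{n}{2}$. Theorem~\ref{thm:upper} gives the reverse inequality.
By Lemma~\ref{lm:cara}(i), the matrices of smaller cp-rank form a closed proper subset
of $\CP_n$. It cannot contain the dense subset $\inte\CP_n$,
so its complement in $\inte\CP_n$ is open and nonempty.
\end{proof}

\noindent {\it Remarks:}
a) Since cp-rank is invariant under positive scaling, the maximum in
Theorem~\ref{thm:exact} is attained by positive definite matrices with
positive integer entries.
b) In terms of moments, Theorems~\ref{thm:upper} and \ref{thm:exact} say the following.
On a simplex of dimension $d\geq 2$, every probability measure has the same mean and
covariance as one with at most $d(d+1)/2$ atoms in the simplex.
For $d\geq 10^{200}$, this number cannot be lowered.

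\appendix
\section{Packings in tile systems}

We prove the three lemmas used in Section~\ref{sec:lower}.
They do not depend on the rest of the paper.

\begin{lem} \label{lm:exist}
For every $n\geq 10^{200}$, there is a tile system with exactly $n$ tiles.
\end{lem}
\begin{proof}
Choose an integer $\ell\equiv 19\pmod{20}$ with
$10^{-10}\sqrt n\leq\ell\leq 10^{-9}\sqrt n$.
Let each of the $5\cdot 10^8$ blocks be a disjoint union of $20$ {\it cells} of size $\ell$.
Let $V$ consist of the blocks and $19$ more points. So there are $10^{10}$ cells,
$|V|\leq 2\cdot 10^{10}\ell$, and (T2) holds.

Consider all blocks, and all sets $C\cup\{w\}$ where $C$ is a cell and $w\in V\setminus C$.
The size of each of these sets is $20k$ for an integer $k\geq 300^2$. Such a $k$ is a sum of
terms equal to $300$ or $301$. For each set, fix accordingly a list of part sizes from
$\{6000,6020\}$, and choose an ordered partition with these part sizes uniformly at random.
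The choices for different sets are independent. The total number of parts is at most
\[
\frac{|V|+10^{10}\,|V|\,(\ell+1)}{6000}\leq 10^{18}\ell^2\leq n.
\]
Add independent, uniformly random $6000$-point subsets of $V$ until the list
has exactly $n$ members. These are the tiles.

Two members from the same partition are disjoint. Any other two are independent,
and each is a uniformly random subset, of prescribed size, of a set with at least
$\ell$ points. So they share five or more points with probability at most
\[
\binom{6020}{5}\Big(\frac{6020}{\ell}\Big)^5\leq 10^{36}\ell^{-5}.
\]
Since $n^2\cdot 10^{36}\ell^{-5}\leq 10^{86}n^{-1/2}<1$, there is an outcome in which
no two members share more than four points. In this outcome, the $n$ members
are distinct and (T1) holds.

Each block $B$ has a tiling by construction. Let $C_1,\ldots,C_{20}$ be its cells, and let
$R=\{w_1,\ldots,w_{20}\}\subseteq V\setminus B$. The tilings of the sets $C_i\cup\{w_i\}$
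together form a tiling of $B\cup R$. So (T3) holds.
\end{proof}

In the next two lemmas, $(V,\mc{T})$ is any tile system. We fix a tiling $M(B,R)$ of
$B\cup R$ for each pair $(B,R)$ as in (T3). Two sets {\it differ in at most $L$ points}
if their symmetric difference has at most $L$ elements.

\begin{lem} \label{lm:pack}
Suppose $W\subseteq V$ differs in at most $10^5$ points from a union of at least
$10^8$ blocks. Then $W$ has a tight packing.
\end{lem}
\begin{proof}
Let $\mc{B}$ be the set of these blocks. Remove at most $19$ points from $W$ to get
a set $W_0$ whose size is a multiple of $20$. It differs from $\bigcup\mc{B}$ in at most
$L:=10^5+19$ points. We construct a tiling of $W_0$.

From the tilings $M(B,\emptyset)$ with $B\in\mc{B}$, keep the tiles that are contained
in $W_0$. Each point of $\bigcup\mc{B}$ outside $W_0$ spoils one tile.
So at most $6020L$ points of $W_0$ stay uncovered, and their number is a multiple of $20$.
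Split them into sets $R_1,\ldots,R_k$ of size $20$, where $k\leq 301L$.

At least $10^8-L\geq 301L$ blocks of $\mc{B}$ are contained in $W_0$.
Choose $k$ of them, say $B_1,\ldots,B_k$. They are already covered, so they are disjoint
from all the sets $R_i$. Replacing $M(B_i,\emptyset)$ by $M(B_i,R_i)$ for each $i$
gives a tiling of $W_0$.
\end{proof}

\begin{lem} \label{lm:linear}
Suppose $W\subseteq V$ differs in at most $5\cdot 10^4$ points from a union of at least
$2\cdot 10^8$ blocks, and $|W|\not\equiv 0\pmod{20}$. Then the differences
$\chi_{P_1}-\chi_{P_2}$ of tight packings of $W$ span the space
\[
\{x\in\re^n:\ b^\top x=0,\ \ x_T=0\mbox{ for all }T\not\subseteq W\}.
\]
\end{lem}
\begin{proof}
The differences clearly lie in this space. Let $c$ be a real function on the tiles
contained in $W$, and write $c(P)=\sum_{T\in P}c(T)$. Suppose $c(P)$ is the same for all
tight packings $P$ of $W$. It suffices to show that $c(T)/|T|$ is constant.

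Let $\mc{B}$ be the set of those blocks of the given union that are contained in $W$.
There are at least $2\cdot 10^8-5\cdot 10^4$ of them. Lemma~\ref{lm:pack} applies to every
set obtained from $W$ by removing at most $301$ blocks of $\mc{B}$ and at most $6020$ other points.
For $B\in\mc{B}$ and $R\subseteq W\setminus B$ with $|R|=20$, put
\[
\beta(B,R):=c\big(M(B,R)\big)-c\big(M(B,\emptyset)\big).
\]

We claim that $\beta(B,R)$ does not depend on $R$. Let $h\in\{1,\ldots,19\}$ be the residue
of $|W|$ modulo $20$. Let $R,R'$ be two such sets with $|R\cup R'|=21$, and take a tight packing $P$
of $W\setminus(B\cup R\cup R')$. It leaves $h-1$ points of that set uncovered.
So $P\cup M(B,R)$ and $P\cup M(B,R')$ are both tight packings of $W$, and
$\beta(B,R)=\beta(B,R')$. Any two sets of size $20$ are connected by exchanges of
single points, which proves the claim. Write $\beta(B)$ for the common value.

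Let $T\subseteq W$ be a tile. Split it into sets $R_1,\ldots,R_k$ of size $20$, where
$k=|T|/20\leq 301$. Choose any distinct blocks $B_1,\ldots,B_k\in\mc{B}$ that are disjoint
from $T$, and a tight packing $P$ of $W\setminus(T\cup B_1\cup\cdots\cup B_k)$. Then
\[
P\cup\{T\}\cup\bigcup_{i=1}^k M(B_i,\emptyset)
\qquad\mbox{ and }\qquad
P\cup\bigcup_{i=1}^k M(B_i,R_i)
\]
are tight packings of $W$. Comparing them gives
\be \label{eq:beta}
c(T)=\beta(B_1)+\cdots+\beta(B_k).
\ee
Given $B,B'\in\mc{B}$, take a tile $T$ inside a third block of $\mc{B}$.
Apply \eqref{eq:beta} once with $B_1=B$ and once with $B_1=B'$, keeping
$B_2,\ldots,B_k$ fixed. This shows that $\beta(B)=\beta(B')$. So $\beta$ is a constant,
and \eqref{eq:beta} becomes $c(T)=\beta|T|/20$ for every tile $T\subseteq W$.
\end{proof}

\end{document}
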